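\documentclass[aps,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\sv}{\ensuremath{\langle\sigma v\rangle}}
\newcommand{\erfc}{\operatorname{erfc}}

\begin{document}

\title{The faintest dark matter source of the DAMPE electron excess\\
in the $U(1)_{e\mu}$ neutrino mass model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how faint in $\gamma$ rays a dark matter (DM) source of the DAMPE
1.4~TeV electron excess can be, without assuming a density profile. An exact sum
rule relates the prompt photon flux to the local electron spectrum, and the
excess bin alone gives a sharp lower bound. In the $U(1)_{e\mu}$ model with
isotropic diffusion, every source emits at least
$4.9\times10^{-11}$~cm$^{-2}$~s$^{-1}$ above 100~GeV at the central value of the
excess, or about 15 photons in ten years of Fermi-LAT data. If diffusion across
the magnetic field is slower by a factor $\epsilon$, the bound falls by exactly
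that factor. For $\epsilon=10^{-2}$ we construct a spherical subhalo of
$7\times10^3\,M_\odot$ that supplies the excess with fewer than 0.4 photons. It
is 90 times fainter than the subhalo originally proposed, lies within a factor
of 2.6 of the bound, and does not contain the Sun.
\end{abstract}

\maketitle

\section{Introduction}

The cosmic ray electron plus positron (CRE) spectrum of DAMPE has an excess in a
single bin near 1.4~TeV~\cite{DAMPE}. Fan, Huang, Spinrath, Tsai and
Yuan~\cite{Fan} explained it, together with neutrino masses, in a gauged
$U(1)_{e\mu}$ model with a DM mass of 1.4--1.7~TeV. Their benchmark uses a
Navarro-Frenk-White (NFW) subhalo of $1.25\times10^6\,M_\odot$ at 100~pc, which
would give Fermi-LAT 34.4 photons above 100~GeV in ten years. The excess remains
unconfirmed. Its global significance is $2.3\sigma$~\cite{Fowlie}, and CALET
disagrees with that bin at $4\sigma$~\cite{CALET}. We take it as a hypothesis.
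Our general formulas apply to any CRE line.

Later work showed that the source is the weak point of such explanations.
Compact clumps and typical NFW subhalos are in tension with $\gamma$-ray
searches~\cite{Ghosh,Belotsky,Cheng}. The surviving clumps are improbable, and
usually so large that they supply much of the DM in the Solar
System~\cite{Coogan}. These studies use particular families of profiles and
isotropic diffusion.

Here we remove both restrictions. We derive a sum rule and a sharp photon bound
valid for every DM distribution, and then build a source close to the bound.
That a source aligned with the magnetic field delivers more cosmic rays is
known~\cite{Giacinti}, and the effect was recently applied to electrons from
Vela~\cite{Xie}. Harding~\cite{Harding} invoked a magnetically connected subhalo
for the TeV cosmic ray anisotropy. To our knowledge, the sum rule, the bound and
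the nearly optimal source of the DAMPE excess are new.

\section{The model}

We keep the particle content of Ref.~\cite{Fan}. The three lepton generations,
including right-handed neutrinos, have $U(1)_{e\mu}$ charges $(1,-1,0)$. Two
singlet scalars of charges 1 and 2 break the symmetry and fill the Majorana mass
matrix of a Type-I seesaw. The DM is a Dirac fermion $\psi$ of mass $m$ and
charge $q_\psi$. At rest it annihilates through the $Z'$ with
\begin{equation}
\sv=\frac{3q_\psi^2g_{e\mu}^4m^2}
{\pi\left[(4m^2-m_{Z'}^2)^2+m_{Z'}^2\Gamma_{Z'}^2\right]}\,,
\end{equation}
shared equally among $e^+e^-$, $\mu^+\mu^-$ and neutrinos. After imposing the
relic density, microwave background, LEP and direct detection constraints,
Ref.~\cite{Fan} finds $\sv$ between $3\times10^{-26}$ and
$3\times10^{-24}$~cm$^3$~s$^{-1}$.

The excess bin is $[E_1,E_2]=[1318.3,1513.6]$~GeV, and the bin below starts at
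$E_0=1148.2$~GeV. Numerical values refer to $m=1.5$~TeV unless stated otherwise.
We treat final state radiation at first order in collinear QED~\cite{Bergstrom}
and neglect electroweak radiation and radiative muon decay. The number of
photons above 100~GeV per annihilation is
\begin{equation}
N_\gamma=\frac{\alpha}{3\pi}\sum_{\ell=e,\mu}\int_{1/15}^1\!dx\,
\frac{1+(1-x)^2}{x}\left[\ln\frac{4m^2(1-x)}{m_\ell^2}-1\right]
=\frac{\alpha}{3\pi}\,(4.047\times49.68-3.82)=0.153 .
\label{Ngamma}
\end{equation}
Radiation only lowers lepton energies. The number of $e^\pm$ injected above
$E_1$, including those from muon decay, therefore obeys
\begin{equation}
N_e\le\frac23\left[1+\int_{E_1/m}^1dx\left(\frac53-3x^2+\frac43x^3\right)\right]
=0.677 .
\label{Ne}
\end{equation}
The fraction of directly produced $e^\pm$ that retain an energy above $0.95\,m$ is
\begin{equation}
p=1-\frac{\alpha}{2\pi}\left(\ln\frac{4m^2}{m_e^2}-1\right)
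\int_0^{0.95}dx\,\frac{1+x^2}{1-x}=0.839 .
\label{p}
\end{equation}

Let $Q(\mathbf x)\ge0$ be the annihilation rate per volume of the structures
responsible for the excess. For a velocity-independent cross section
$Q=\sv\rho^2/4m^2$, but our general results use only $Q\ge0$. The smooth
Galactic halo is counted as background.

We put the Sun at the origin and the mean magnetic field along $z$. The steady
CRE density satisfies
\begin{equation}
-D(E)\,\nabla\cdot(\mathsf A\nabla n)-\partial_E\left[b(E)\,n\right]
=Q(\mathbf x)\,f(E),\qquad \mathsf A={\rm diag}(\epsilon,\epsilon,1),
\label{transport}
\end{equation}
where $f$ is the $e^\pm$ spectrum per annihilation and
$\epsilon=D_\perp/D_\parallel\le1$ is constant. Following Ref.~\cite{Yuan} we
take $D=3.3\times10^{28}(E/{\rm GeV})^{1/3}$~cm$^2$~s$^{-1}$ and
$b=10^{-16}(E/{\rm GeV})^2$~GeV~s$^{-1}$. Rescaling the transverse coordinates
in the isotropic solution~\cite{Atoyan} gives, at the Sun,
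\begin{equation}
n(E)=\frac1{b(E)}\int_E^m dE'f(E')\,u\big(s(E,E')\big),\qquad
u(s)=\int d^3x\,Q\,G_s,\qquad
G_s=\frac{e^{-R^2/4s}}{\epsilon\,(4\pi s)^{3/2}} .
\label{solution}
\end{equation}
Here $R^2=z^2+x_\perp^2/\epsilon$ and, with energies in GeV,
\begin{equation}
s(E,E')=\int_E^{E'}\frac{D}{b}\,dE''
=4.95\times10^{44}\left(E^{-2/3}-E'^{-2/3}\right){\rm cm}^2 .
\end{equation}
A point at distance $r$ and angle $\theta$ from the field has
$\epsilon R^2=r^2(\sin^2\theta+\epsilon\cos^2\theta)$. If $I_\gamma$ is the
prompt photon intensity, its total and weighted fluxes are
\begin{equation}
F=\int d\Omega\,I_\gamma,\qquad
F_w=\int\frac{d\Omega\;I_\gamma}{\sin^2\theta+\epsilon\cos^2\theta}
=N_\gamma\int\frac{d^3x\;Q}{4\pi\epsilon R^2},\qquad
F\le F_w\le\frac F\epsilon .
\label{Fw}
\end{equation}

\section{Parameter space}

We begin with the size of the excess. DAMPE measures
$(4.99\pm0.56)\times10^{-8}$~GeV$^{-1}$~m$^{-2}$~s$^{-1}$~sr$^{-1}$ in the
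excess bin~\cite{DAMPE}. The background of Ref.~\cite{Fan} at the mean energy of
the bin is $2.87\times10^{-8}$ in the same units. In the bin below, the two
values are $(4.38\pm0.55)\times10^{-8}$ and $5.02\times10^{-8}$. The integrated
residuals are
\begin{equation}
I_{\rm peak}=(4.14\pm1.09)\times10^{-6},\qquad
I_{\rm below}=(-1.08\pm0.93)\times10^{-6}\quad{\rm m^{-2}\,s^{-1}\,sr^{-1}} .
\label{data}
\end{equation}
The central excess density is $n_0=4\pi I_{\rm peak}/c=1.735\times10^{-19}$~cm$^{-3}$.
All fluxes below scale linearly with it. It is convenient to work with
\begin{equation}
{\cal N}=\int_{E_1}^{E_2}dE\,D\,n,\qquad D_1n_0\le{\cal N}\le D_2n_0 ,
\label{calN}
\end{equation}
where $D_1=D(E_1)=3.62\times10^{29}$ and
$D_2=D(E_2)=3.79\times10^{29}$~cm$^2$~s$^{-1}$.

\emph{Sum rule.} For every $Q$, the CRE spectrum fixes the weighted photon flux:
\begin{equation}
F_w=N_\gamma\int_0^\infty dk\;
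\frac{\int_0^m dE\,D(E)\,n(E)\,e^{-k^2s(E,m)}}
{\int_0^m dE\,f(E)\,e^{-k^2s(E,m)}} .
\label{sumrule}
\end{equation}
To derive this, insert Eq.~(\ref{solution}) in the numerator and use
$s(E,m)=s(E,E')+s(E',m)$. At fixed $E'$ we have $D\,dE/b=-ds$, and $s(E,E')$
runs over $(0,\infty)$. All integrands are non-negative, so the integrals may be
interchanged. The $E'$ integral cancels the denominator, and the ratio becomes
\begin{equation}
\int_0^\infty ds\,u(s)\,e^{-k^2s}=\int d^3x\,Q\,\frac{e^{-kR}}{4\pi\epsilon R} .
\end{equation}
Integration over $k$ gives Eq.~(\ref{sumrule}). For $\epsilon=1$, two DM
distributions with the same CRE spectrum thus have the same total prompt flux.
They can differ only in how that flux is spread over the sky.

\emph{Photon bound.} The excess bin alone implies
\begin{equation}
F_w\ge\frac{N_\gamma}{N_e}\,\frac{\cal N}{\kappa\lambda},\qquad
\lambda=2\sqrt{s(E_1,E_2)}=390~{\rm pc}.
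\label{bound}
\end{equation}
For $m\le E_2$ this holds with $\kappa=\kappa_*=\max_x x\erfc x=0.2404$. For
arbitrary $m$ and $f$ it holds with $\kappa=0.266$.

For the proof, write Eq.~(\ref{calN}) as
\begin{equation}
{\cal N}=\int_{E_1}^m dE'f(E')\int\frac{d^3x\;Q}{4\pi\epsilon R^2}\,K,\qquad
K=4\pi\epsilon R^2\int_{s_-}^{s_+}ds\,G_s
=R\left[\erfc\frac{R}{2\sqrt{s_+}}-\erfc\frac{R}{2\sqrt{s_-}}\right],
\label{K}
\end{equation}
with $s_+=s(E_1,E')$ and $s_-=\max\{0,s(E_2,E')\}$. It suffices to show that
$K\le\kappa\lambda$. If $E'\le E_2$, then $s_-=0$ and $2\sqrt{s_+}\le\lambda$,
so $K\le\kappa_*\lambda$. If $E'>E_2$, put $y=4s_-/\lambda^2$, so that
$4s_+=(1+y)\lambda^2$. Dropping the second term of $K$ gives one estimate. Using
$R^2e^{-R^2/4s}\le4s/e$ under the $s$ integral gives another:
\begin{equation}
\frac K\lambda\le\min\left\{\kappa_*\sqrt{1+y},\;
\frac{2}{e\sqrt\pi}\left(\sqrt{1+y}-\sqrt y\right)\right\}.
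\end{equation}
The first entry increases with $y$ and the second decreases. Both are below
0.266 at $y=0.215$, which completes the proof.

Combining Eqs.~(\ref{Ngamma}), (\ref{Ne}), (\ref{Fw}) and (\ref{bound}), every
source of the excess has
\begin{equation}
F\ge\epsilon F_w\ge\epsilon F_*,\qquad
F_*=\frac{0.153}{0.677}\,\frac{D_1n_0}{\kappa_*\lambda}
=4.9\times10^{-11}~{\rm cm^{-2}\,s^{-1}} .
\label{floor}
\end{equation}
Neither $\kappa_*$ nor the factor $\epsilon$ can be improved. A pure line at
$E_2$, emitted by a point on the field axis at $0.532\,\lambda=207$~pc, gives
equality both in Eq.~(\ref{bound}) and in $F\ge\epsilon F_w$. For other
transport parameters the bound scales as $D_\perp(b/D_\parallel)^{1/2}$.
Absorbing halo boundaries only reduce $G_s$, so they leave the bound valid,
although the sum rule needs an unbounded medium.

\emph{DM mass.} The favored mass range also depends little on the profile.
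Clearly $m>E_1$. For $m>E_2$, consider the line component, put $s_i=s(E_i,m)$,
and define ${\cal N}_{\rm below}$ as in Eq.~(\ref{calN}) for $[E_0,E_1]$. By
Eq.~(\ref{solution}), $s^{3/2}u(s)$ is non-decreasing. Hence $u(s)$ lies below
$u(s_1)(s_1/s)^{3/2}$ for $s<s_1$ and above it for $s>s_1$, and
\begin{equation}
\frac{I_{\rm below}}{I_{\rm peak}}\ge\frac{{\cal N}_{\rm below}}{\cal N}
\ge\frac{s_1^{-1/2}-s_0^{-1/2}}{s_2^{-1/2}-s_1^{-1/2}} .
\end{equation}
Raising $m$ adds the same constant to all $s_i$ and increases the right side,
which reaches $1/2$ at 1.8~TeV. Equation~(\ref{data}) instead gives
$I_{\rm below}-I_{\rm peak}/2=(-3.15\pm1.08)\times10^{-6}$. At fixed background,
a line above 1.8~TeV is thus disfavored at $2.9\sigma$ for every $Q$ and every
$\epsilon$.

\emph{A nearly optimal subhalo.} A point source on the field axis has $R=r$. By
Eq.~(\ref{solution}), it produces exactly the CRE spectrum of the isotropic case
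with $\epsilon$ times the annihilation rate. We now show that most of this gain
survives for a spherical, extended and moving subhalo.

We choose $\epsilon=10^{-2}$. This is an assumption, but a milder one than the
values $D_\perp\simeq D_{\rm iso}/500$ and $D_\parallel\simeq5D_{\rm iso}$
obtained in Ref.~\cite{Giacinti} from trajectories at 1~PeV, for a turbulence
level compatible with the observed grammage. On the axis at $d=100$~pc we place
an NFW subhalo,
\begin{equation}
\rho(a)=\frac{\rho_s}{(a/r_s)(1+a/r_s)^2}\quad(a<2r_s),\qquad
\rho_s=0.6\,M_\odot\,{\rm pc}^{-3},\qquad r_s=13~{\rm pc},
\end{equation}
where $a$ is the distance from its center. Its mass is
$4\pi\rho_sr_s^3(\ln3-2/3)=7.2\times10^3\,M_\odot$. Its mean density,
$0.097\,M_\odot$~pc$^{-3}$, exceeds the Jacobi value
$3\Omega^2/2\pi G=0.087\,M_\odot$~pc$^{-3}$ for a Galactic angular velocity
$\Omega=28$~km~s$^{-1}$~kpc$^{-1}$. Elementary integrals give
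\begin{equation}
\int\rho^2d^3x=\frac{4\pi}3\,\frac{26}{27}\,\rho_s^2r_s^3
=1.35\times10^{62}~{\rm GeV^2\,cm^{-3}},\qquad
\langle a^2\rangle=\frac4{13}\,r_s^2=52~{\rm pc}^2 ,
\end{equation}
where averages are weighted by $\rho^2$. We drop the cross term with the host
halo, which adds 5\% to the first integral. For a subhalo at rest,
\begin{equation}
\bar R^2\equiv\langle R^2\rangle
=d^2+\frac{\langle a^2\rangle}3\left(1+\frac2\epsilon\right)=(116.1~{\rm pc})^2 ,
\end{equation}
and Jensen's inequality gives
$\langle e^{-R^2/4s}\rangle\ge e^{-\bar R^2/4s}$ for every $s$.

Now let the subhalo move in any direction with speed $v\le300$~km~s$^{-1}$. At a
time $t$ in the past, $\langle R^2\rangle$ was larger by at most
$2dvt+v^2t^2/\epsilon$. Electrons in the excess bin have
$t\le\tau=\int_{E_1}^m dE/b=9.2\times10^{11}$~s and $s\ge D_1t$. Motion
therefore multiplies the Jensen bound by at least
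\begin{equation}
\eta=\exp\left(-\frac{dv}{2D_1}-\frac{v^2\tau}{4\epsilon D_1}\right)=0.932 .
\end{equation}

Let $L=\int Q\,d^3x$ be the total annihilation rate. Counting only the direct
$e^\pm$ of Eq.~(\ref{p}), for which
$2\sqrt{s_+}\ge2\sqrt{s(E_1,0.95m)}=296$~pc, we obtain
\begin{equation}
{\cal N}\ge\frac23\,p\,\eta\,L\,
\frac{\erfc(\bar R/296~{\rm pc})}{4\pi\epsilon\bar R}
=6.70\times10^{-21}~{\rm cm^{-1}}\times L .
\end{equation}
Since ${\cal N}\le D_2n_0$, the rate that reproduces the excess satisfies
\begin{equation}
L\le9.9\times10^{30}~{\rm s^{-1}},\qquad
\sv\le6.6\times10^{-25}~{\rm cm^3\,s^{-1}} .
\label{sv}
\end{equation}
The average of $r^{-2}$ over a shell of radius $a$ is ${\rm artanh}(a/d)/(ad)$,
which gives $\langle r^{-2}\rangle\le1.002/d^2$. Hence
\begin{equation}
F=\frac{N_\gamma L\langle r^{-2}\rangle}{4\pi}
\le1.27\times10^{-12}~{\rm cm^{-2}\,s^{-1}}=2.6\,\epsilon F_* .
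\label{flux}
\end{equation}
Conversely, Eq.~(\ref{floor}) requires $\sv\ge2.5\times10^{-25}$~cm$^3$~s$^{-1}$
for this subhalo at rest. The cross section is thus inside the allowed range of
Ref.~\cite{Fan} and below its benchmark value of
$6.82\times10^{-25}$~cm$^3$~s$^{-1}$.

The peak also stays narrow. Nothing enters the bin above, because $m<E_2$. For
the bin below, put $\lambda_1=2\sqrt{s(E_1,m)}=378$~pc and
$\lambda_0=2\sqrt{s(E_0,m)}=556$~pc. Using
$G_s\le\epsilon^{-1}(4\pi s)^{-3/2}$, the line component obeys
\begin{equation}
\frac{{\cal N}_{\rm below}}{\cal N}\le
\frac{2\bar R\,(\lambda_1^{-1}-\lambda_0^{-1})}
{\sqrt\pi\,\eta\,\erfc(\bar R/\lambda_1)}=0.18 .
\end{equation}
By Eq.~(\ref{K}), a point source at 100~pc with isotropic diffusion gives 0.13.
We have not repeated the likelihood fit to the full spectrum.

\begin{table}
\caption{\label{tab}Prompt emission above 100~GeV from the source of the excess.
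Counts use the ten-year Fermi-LAT exposure of $3\times10^{11}$~cm$^2$~s adopted
in Ref.~\cite{Fan}. The first row is taken from that work.}
\begin{tabular}{lccc}
\hline
Source & $\epsilon$ & $F$ [cm$^{-2}$~s$^{-1}$] & Photons\\
\hline
Subhalo of Ref.~\cite{Fan} & 1 & $1.1\times10^{-10}$ & 34.4\\
Any distribution & 1 & $\ge4.9\times10^{-11}$ & $\ge14.7$\\
Any distribution & $10^{-2}$ & $\ge4.9\times10^{-13}$ & $\ge0.147$\\
Subhalo of this work & $10^{-2}$ & $\le1.27\times10^{-12}$ & $\le0.38$\\
\hline
\end{tabular}
\end{table}

\section{Other constraints and prospects}

We now compare the new subhalo with observations and examine what its alignment
costs.

\begin{itemize}

\item Fermi-LAT $\gamma$-ray data

Table~\ref{tab} shows that the subhalo is at least 38 times fainter than any
source with isotropic diffusion. With fewer than one expected photon, it cannot
be excluded by Fermi-LAT above 100~GeV.

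Reference~\cite{Belotsky} compares the flux between 100~MeV and 1~TeV, inside an
angular radius $\vartheta=0.5^\circ$, with a sensitivity of
$2.0\times10^{-12}$~cm$^{-2}$~s$^{-1}$. Since $\rho\le\rho_sr_s/a$, this cone
contains at most a fraction $(27/26)(3\pi/2)\,\vartheta d/r_s=0.33$ of our flux.
The yield in that band is 0.66, so the flux is below
$1.9\times10^{-12}$~cm$^{-2}$~s$^{-1}$ and passes this test.

Prompt emission from the smooth halo does not depend on $\epsilon$. Inverse
Compton emission from the subhalo was found negligible for isotropic
diffusion~\cite{Fan,Belotsky}, and we have not recomputed it.

\item CRE anisotropy

For point sources, the CRE dipole is known to be limited by the $\gamma$-ray
flux~\cite{Profumo}. A simple version holds for every static $Q$. We have
$|\mathsf A\nabla G_s|=rG_s/2s\le RG_s/2s$, and
$\int_0^\infty ds\,RG_s/2s=1/(4\pi\epsilon R^2)$. Each annihilation yields $4/3$
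electrons and positrons on average, so the CRE current in any energy band obeys
$|\mathbf J|\le\frac43F_w/N_\gamma$. The dipole amplitude is
$3|\mathbf J|/4\pi I_{\rm tot}$. Between 575 and 1995~GeV, DAMPE measures
$I_{\rm tot}=1.74\times10^{-8}$~cm$^{-2}$~s$^{-1}$~sr$^{-1}$. With
$F_w\le F/\epsilon$ and Eq.~(\ref{flux}), our subhalo at rest contributes less
than 0.016. The Fermi-LAT limit between 562 and 1998~GeV is
0.0233~\cite{FermiAniso,Coogan}.

\item IceCube and direct detection

The total neutrino flux of a subhalo is proportional to $F$. It is therefore
about 90 times smaller than in Ref.~\cite{Fan}, where it was already
unconstrained. The Sun lies 74~pc outside our subhalo, so the enhanced direct
detection rate found to be typical in Ref.~\cite{Coogan} does not occur.

\item Probability of the alignment

Alignment is rare, but faint subhalos are common, and the two effects nearly
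cancel. Consider static point-like subhalos that are Poisson distributed, with
uniform number density $\nu(>L)$ above the rate $L$. Under
$\mathbf x_\perp\to\mathbf x_\perp/\sqrt\epsilon$ and $L\to L/\epsilon$,
Eq.~(\ref{solution}) becomes the isotropic solution for a Poisson population
with
\begin{equation}
\nu_{\rm iso}(>L)=\epsilon\,\nu(>\epsilon L).
\end{equation}
Wherever $\nu\propto L^{-\beta}$, this equals $\epsilon^{1-\beta}\nu(>L)$. For
$\beta=1$ the statistics of the CRE signal do not depend on $\epsilon$ at all. A
mass function $d\nu/dM\propto M^{-1.9}$~\cite{Springel}, with $L$ growing as a
power of $M$ between 0.8 and 1, gives $\epsilon^{1-\beta}=0.6$--$1.8$. In this
approximation a suitable subhalo is about as likely as in the isotropic case,
where the probability is small~\cite{Yuan,Coogan}.

\item Field geometry and future searches

Equation~(\ref{floor}) tells a search where to look. A compact source of the
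excess must satisfy $\sin^2\theta\le F/F_*$, whatever the value of $\epsilon$.
If it yields less than one Fermi-LAT photon, it lies within about $15^\circ$ of
one of the two poles of the mean field.

A bent field can move this direction while preserving the gain. The
volume-preserving shear $\mathbf x_\perp\to\mathbf x_\perp+\mathbf h(z)$, with
$\mathbf h(0)=0$, maps Eq.~(\ref{transport}) to the same equation with
$\mathsf A=\mathbf t\,\mathbf t^T+{\rm diag}(\epsilon,\epsilon,0)$. Here
$\mathbf t=(\mathbf h',1)$ is tangent to the bent field lines. The solution is
Eq.~(\ref{solution}) with
$R^2=z^2+|\mathbf x_\perp-\mathbf h(z)|^2/\epsilon$. A point source on our field
line at $z=d$ then gives an unchanged CRE spectrum, and its distance is at least
$d$. We do not treat more general inhomogeneous transport.

\end{itemize}

\section{Conclusion}

We have found the smallest prompt $\gamma$-ray flux that can accompany a CRE
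line, for an arbitrary static DM distribution and any constant ratio
$\epsilon=D_\perp/D_\parallel\le1$. With isotropic diffusion, no choice of
profile can make the $U(1)_{e\mu}$ source of the DAMPE excess more than about 2.3
times fainter than the benchmark of Ref.~\cite{Fan}. With $\epsilon=10^{-2}$, a
$7\times10^3\,M_\odot$ subhalo on the local field axis is 90 times fainter and
within a factor of 2.6 of the bound. It needs no new fields, no larger cross
section and no excess of DM at the Sun, and the neutrino sector is unchanged.
The construction assumes anisotropic local diffusion, and it does not make a
suitable subhalo more probable. If the excess is confirmed, a compact source
must either be bright in $\gamma$ rays or be magnetically aligned with the Sun.

\end{document}
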